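\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\Rs}{\mathcal{R}}
\newcommand{\hu}{\widehat{u}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title[The ENLS equation without the Hirota condition]{Almost conservation laws, global existence and high-frequency instability for an extended nonlinear Schr\"odinger equation without the Hirota condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the periodic problem for the extended nonlinear Schr\"odinger (ENLS) equation with third-order dispersion and self-steepening. Achilleos, Diamantidis, Frantzeskakis, Karachalios and Kevrekidis proved global existence in $H^2$, assuming Hirota's balance condition and nonzero second-order dispersion. We remove both assumptions. Whenever third-order dispersion is present, the problem is globally well posed in $H^s$ for every $s\geq1/2$, for data of any size. With self-steepening, the exponent $1/2$ is optimal. The proof uses the Riccati variables of the Hirota equation and an explicit nonlocal correction of their conservation law. We also show, for $s>1/2$, that the largest $H^s$-norm reached from a ball of data grows exponentially in time precisely when the balance condition fails and the period satisfies an explicit resonance condition. Otherwise it grows at most polynomially. The exponential growth comes from small travelling waves which are unstable at all high wavenumbers.
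\end{abstract}
\maketitle

\section{Introduction}
\subsection{The model and earlier results}
The subject of this paper is the ENLS equation
\begin{equation}\label{enls}
\phi_t+3\alpha|\phi|^2\phi_x-\ii\rho\,\phi_{xx}+\sigma\phi_{xxx}-\ii\delta|\phi|^2\phi=0,
\end{equation}
with real coefficients, for a complex field of period $L$ in $x$. It describes short pulses in optical fibers \cite{KH}, where $\sigma$ measures third-order dispersion and $\alpha$ measures self-steepening. We assume throughout that $\sigma\neq0$. Under the balance condition
\begin{equation}\label{bal}
\alpha\rho=\sigma\delta,
\end{equation}
it is the integrable Hirota equation \cite{Hir}, which also governs vortex filaments with axial flow \cite{FM}. A second condition, which involves the period, will matter as well. We call the problem \emph{resonant} if
\begin{equation}\label{res}
\frac{\rho L}{3\pi\sigma}\in\Z .
\end{equation}
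At the zero-dispersion point $\rho=0$, every period is resonant.

Achilleos et al.\ \cite[Theorem 2.5]{ADFKK} showed that solutions with $H^3$ data stay in $H^2$ for all time if \eqref{bal} holds and $\rho\neq0$. Their argument rests on the conservation of the NLS Hamiltonian, which fails without \eqref{bal}. They asked whether instabilities, or even collapse, occur when their hypotheses are violated.

To our knowledge, this has remained open. Takaoka \cite{Tak} proved local well-posedness in $H^s$, $s\geq1/2$, for nonresonant coefficients. He allows an extra term $e\,\phi^2\overline{\phi}_x$ in the equation. When $e\neq0$, a conservation law of Laurey \cite{Lau} controls the $H^1$-norm, but it degenerates at $e=0$, which is the case of \eqref{enls}. Scialom and Bragan\c{c}a \cite{SB} obtained global $H^1$ solutions of a related system, under nonresonance and structural assumptions. Most recently, Belloni and Giuliani \cite{BG} proved global well-posedness in $H^s$, $s\geq2$, without an arithmetic condition, provided $\rho\delta\neq0$ and either $e\neq0$ or \eqref{bal} holds. For the remaining coefficients they obtain a continuation criterion, and bounds up to time $O(\varepsilon^{-1})$ when the higher-order terms have size $\varepsilon$.

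Two limits of \eqref{enls} are well understood. For $\alpha=0$ the problem is globally well posed in $L^2$; see \cite{MT} and \cite[Proposition 1.1]{OTT}. For $\rho=\delta=0$ it is the complex modified KdV equation. There, global well-posedness in $H^{1/2}$ follows from \cite{Bou,KVZ}, and Chapouto \cite{Cha} showed that the momentum is an obstruction below $H^{1/2}$.

\subsection{Main findings and plan of the paper}
Section \ref{S2} shows that collapse never occurs. \emph{For all $\alpha,\rho,\delta\in\R$, $\sigma\neq0$ and $L>0$, equation \eqref{enls} is globally well posed in $H^s_{per}$ for every $s\geq1/2$} (Theorem \ref{gwp}). If $\alpha\neq0$, the solution map is discontinuous for every $s<1/2$ (Proposition \ref{sharp}). The same section bounds the growth of Sobolev norms (Theorem \ref{upper}). The bound is exponential in general, and it is polynomial if \eqref{bal} holds or \eqref{res} fails.

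The method starts from the Riccati form of the AKNS spectral problem \cite{AKNS}, which acts as a Gardner transformation \cite{MGK}. Summing the associated conserved quantities over the spectral parameter to recover a Sobolev norm is an idea of Killip, Vi\c{s}an and Zhang \cite{KVZ} and of Koch and Tataru \cite{KT}. Without \eqref{bal} these quantities are not conserved, and their time derivative is too large for Gronwall's lemma. The new ingredient is an explicit correction, quartic in the Riccati variables, after which the derivative is bounded by the squared $H^{1/2}$-norm times a function of the mass alone. Correction terms of normal form type go back to \cite{CKSTT}. The use of the Hirota invariants as almost conserved quantities appears, in a perturbative regime, in \cite{BG}.

Sections \ref{S3} and \ref{S4} treat the remaining case, where \eqref{bal} fails and \eqref{res} holds. In Section \ref{S3} we construct small two-mode travelling waves. In Section \ref{S4} we prove that they amplify perturbations of arbitrarily high wavenumber at a fixed rate. It follows that \emph{for $s>1/2$ the exponential bound is attained on every ball of $H^s_{per}$} (Theorem \ref{lower}). Section \ref{S5} discusses what remains open, and Appendix \ref{App} contains the local theory.

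\section{Almost conservation laws and global existence}\label{S2}

We first remove the second-order dispersion. Put
\begin{equation}\label{par}
\ell=\frac{L}{2\pi},\qquad \theta=\frac{\rho\ell}{3\sigma},\qquad
\mu=\frac{\alpha\ell^2}{2\sigma},\qquad
\gamma=\frac{\ell^3(\sigma\delta-\alpha\rho)}{\sigma^2},
\end{equation}
and write $\phi(\ell x,\ell^3t/\sigma)=\ee^{\ii(\theta x-2\theta^3t)}u(x-3\theta^2t,t)$. Then \eqref{enls} becomes
\begin{equation}\label{eq}
u_t+u_{xxx}+6\mu|u|^2u_x=\ii\gamma|u|^2u,\qquad
u=\sum_{\xi\in\Lambda}\hu_\xi\,\ee^{\ii\xi x},\qquad \Lambda=\Z-\theta .
\end{equation}
Condition \eqref{bal} says that $\gamma=0$, and \eqref{res} says that $2\theta\in\Z$. We set $\chi=1$ in the resonant case and $\chi=0$ otherwise.

Every function below has its frequencies in a translate of $\Z$, so its modulus is $2\pi$-periodic. The symbol $\int$ without limits denotes the average over $(0,2\pi)$, and $\|\cdot\|_p$ is the corresponding $L^p$-norm. We put $\|f\|_{H^s}^2=\sum\langle\xi\rangle^{2s}|\widehat f_\xi|^2$, where $\langle\xi\rangle^2=1+\xi^2$. The $H^s$-norms of $u$ and $\phi$ are equivalent. Implicit constants may depend on $\theta,\mu,\gamma$ and $s$.

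Integration by parts shows that smooth solutions conserve the mass and the momentum,
\[
M=\int|u|^2,\qquad P=\im\int\overline{u}u_x=\sum\xi|\hu_\xi|^2 .
\]
The reflection $u\mapsto\overline{u}(-x,-t)$ preserves \eqref{eq} and all norms, so it suffices to consider $t\geq0$. As in \cite{Bou}, the translate $v(x,t)=u(x+6\mu Mt,t)$ solves
\begin{equation}\label{ren}
v_t+v_{xxx}+6\mu\Big(|v|^2-\int|v|^2\Big)v_x=\ii\gamma|v|^2v .
\end{equation}
The following local result is due to Takaoka \cite{Tak} in the nonresonant case. Appendix \ref{App} gives a proof that covers both cases.

\begin{thm}\label{lwp}
Let $s\geq1/2$ and $R>0$. There is $T=T(s,R)>0$ such that, for $v_0\in H^s$ with $\|v_0\|_{H^{1/2}}<R$, equation \eqref{ren} has a solution $v\in C([-T,T];H^s)$ with $v(0)=v_0$. It is unique in the restriction to $[-T,T]$ of the space $\mathcal X^s$ of Appendix \ref{App}, and $\|v(t)\|_{H^s}\lesssim\|v_0\|_{H^s}$. The map $v_0\mapsto v$ is of class $C^1$ from $H^s$ to $C([-T,T];H^s)$, and smooth data give smooth solutions.
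\end{thm}

For $s=1/2$ the nonlinearity is defined by continuous extension in $\mathcal X^{1/2}$. Solutions in $C([-T,T];H^2)$ are unique, by the $L^2$ energy estimate for a difference, so they agree with those of \cite{ADFKK}.

We now collect some inequalities. Write $X=\|u\|_{H^{1/2}}$. The embedding $H^{1/4}\subset L^4$ and H\"older's inequality give
\begin{equation}\label{gn}
\|f\|_4^2\lesssim\|f\|_2\|f\|_{H^{1/2}},\qquad \|u\|_4^2\lesssim M^{1/2}X,\qquad \|u\|_3^3\lesssim MX .
\end{equation}
We also need the product estimate
\begin{equation}\label{prod}
\|hf\|_{H^{1/2}}\lesssim\|h\|_\infty\|f\|_{H^{1/2}}+\|h_x\|_2\|f\|_2 .
\end{equation}
To prove it, let $K\geq1$ and $\|f\|_{(j)}^2=\sum(K^2+\xi^2)^j|\widehat f_\xi|^2$. Since $\|f\|_\infty\lesssim K^{-1/2}\|f\|_{(1)}$, multiplication by $h$ has norm $O(\|h\|_\infty+K^{-1/2}\|h_x\|_2)$ for $j=0$ and $j=1$. Interpolate to $j=1/2$ and take $K=\|f\|_{H^{1/2}}^2/\|f\|_2^2$.

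For $f$ with frequencies in $\Z\pm2\theta$, let $\Pi f=\chi\int f$. Let $\partial^{-1}$ be the multiplier $1/(\ii\xi)$, set to zero at $\xi=0$. Then
\begin{equation}\label{anti}
\partial_x\partial^{-1}f=f-\Pi f,\qquad \|\partial^{-1}f\|_\infty\lesssim\|f\|_1 .
\end{equation}
Indeed, $\partial^{-1}f$ is periodic with mean zero if $\chi=1$. If $\chi=0$, it is multiplied by a fixed factor different from $1$ over a period. In both cases its size is controlled by its variation.

From now on, $\kappa\geq1$ and $K\geq1$ are powers of $2$. The resolvents $\Rs_\pm=(\kappa\pm\partial_x)^{-1}$ are convolutions with $\ee^{-\kappa|x|}\mathbf 1_{\pm x>0}$, so
\begin{equation}\label{young}
\|\Rs_\pm f\|_{p_2}\lesssim\kappa^{-1+1/p_1-1/p_2}\|f\|_{p_1},\qquad p_1\leq p_2 .
\end{equation}
Define
\[
b=b_\kappa=\|\Rs_+u\|_\infty+\|\Rs_-u\|_\infty,\qquad d=d_\kappa=\|\Rs_\pm u\|_{H^1},\qquad
Y_K=\sum_{\kappa\geq K}\kappa b_\kappa^2 .
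\]
Plancherel's theorem and $\|f\|_\infty^2\lesssim\|f\|_2\|f\|_{H^1}$ yield
\begin{equation}\label{bd}
\kappa^{-1}M^{1/2}\leq d\leq M^{1/2},\qquad b^2\lesssim\kappa^{-1}M^{1/2}d\leq M/\kappa,\qquad
\sum_\kappa\kappa d_\kappa^2\lesssim X^2 .
\end{equation}
Moreover,
\begin{equation}\label{Y}
Y_K\lesssim M,\qquad Y_K\lesssim K^{-1/2}\|u\|_4^2 .
\end{equation}
For the first bound, let $u_N$ be the dyadic frequency pieces of $u$. Then $\kappa^{1/2}b_\kappa\lesssim\sum_N\min(N/\kappa,\kappa/N)^{1/2}\|u_N\|_2$, and Schur's test applies. The second bound follows from \eqref{young}.

Fix a large constant $C_0$, depending on $\mu$, and let $\kappa_0$ be the least power of $2$ with $\kappa_0\geq C_0(1+M)$.

\begin{lem}\label{ric}
Let $u$ be smooth and $\kappa\geq\kappa_0$. The Riccati equations
\begin{equation}\label{rq}
\kappa r+r_x=u+\mu\overline{u}r^2,\qquad \kappa q-q_x=\overline{u}+\mu uq^2
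\end{equation}
have unique solutions with frequencies in $\Lambda$ and $-\Lambda$, respectively, and with $\|r\|_\infty,\|q\|_\infty\leq2b$. They are smooth and depend smoothly on $u$. We have $|\mu|b^2\leq1/8$ and
\begin{equation}\label{rb}
\begin{gathered}
\kappa\|r\|_2\lesssim M^{1/2},\qquad \|r_x\|_4\lesssim\|u\|_4,\qquad \|r\|_{H^1}\lesssim d,\\
\|r_x\|_{H^{1/2}}+\kappa\|r\|_{H^{1/2}}\lesssim X,
\end{gathered}
\end{equation}
and likewise for $q$. The operator $\Lo=\partial_x+\kappa-2\mu\overline{u}r$ is invertible on smooth functions with frequencies in $\Lambda$, and $\|\Lo^{-1}f\|_1\lesssim\kappa^{-1}\|f\|_1$.
\end{lem}

\begin{proof}
By \eqref{young}, the map $r\mapsto\Rs_+(u+\mu\overline{u}r^2)$ has Lipschitz constant $O(M/\kappa)$ on any ball of $L^\infty$ of radius $O((M/\kappa)^{1/2})$. By \eqref{bd} it preserves the ball of radius $2b$. This gives $r$. Smoothness follows from \eqref{rq} and the implicit function theorem.

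Since $|u+\mu\overline ur^2|\leq2|u|$ and $\partial_x\Rs_+=1-\kappa\Rs_+$, the first two bounds in \eqref{rb} hold. The third follows from $\|r-\Rs_+u\|_{H^1}\lesssim b^2M^{1/2}\lesssim d$. For the fourth, \eqref{prod} and \eqref{bd} give $\|\overline ur^2\|_{H^{1/2}}\lesssim b^2X+bdM^{1/2}\lesssim X$. The function $q$ is treated in the same way.

Finally, $\Lo z=f$ means $z=\Rs_+(f+2\mu\overline urz)$, and $\|\Rs_+(\overline urz)\|_2\lesssim(M/\kappa)\|z\|_2$. So there is a unique solution, and $\|z\|_2\lesssim\kappa^{-1/2}\|f\|_1$. Consequently $\kappa\|z\|_1\lesssim\|f\|_1+M^{1/2}b\|z\|_2\lesssim\|f\|_1$.
\end{proof}

We work with the functionals
\begin{equation}\label{fun}
\begin{gathered}
\mathbf A_\kappa=\int\overline ur,\qquad
\mathbf F_\kappa=\frac16\int q^2(1+2\kappa\partial^{-1})r^2,\\
\mathbf J_\kappa=\kappa M-\kappa^2\re(\mathbf A_\kappa-\ii\gamma\mathbf F_\kappa).
\end{gathered}
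\end{equation}
The first is the classical generating function of the Hirota invariants, and the second is the correction. Put $\D=\partial_t+\partial_x^3$ and
\[
W=(\overline ur)_x-|u|^2,\qquad z=\Lo^{-1}\big(\ii|u|^2(u-\mu\overline ur^2)\big),\qquad
g=(1-2\kappa\partial^{-1})q^2 .
\]

\begin{lem}\label{ident}
Let $u$ be a smooth solution of \eqref{eq} and $\kappa\geq\kappa_0$. Then
\begin{align}
\D r&=6\mu Wr_x+\gamma z,\label{gard}\\
\frac{d}{dt}\mathbf A_\kappa&=\ii\gamma\int\frac{|u|^2(uq-\overline ur)}{1-\mu qr},\label{dA}\\
\frac{d}{dt}\mathbf F_\kappa&=\int(u+\mu\overline ur^2)(\overline u+\mu uq^2)(1-\mu qr)(uq-\overline ur)+\mathbf I_1+\mathbf I_2+\mathbf I_3,\label{dF}
\end{align}
where
\[
\begin{gathered}
\mathbf I_1=\kappa\big(\Pi(q_x^2)\,\Pi(r^2)-\Pi(q^2)\,\Pi(r_x^2)\big),\\
\mathbf I_2=\frac13\int g\,r\,\D r,\qquad
\mathbf I_3=\frac13\int q\,\D q\,(1+2\kappa\partial^{-1})r^2 .
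\end{gathered}
\]
\end{lem}

\begin{proof}
Set $y=\overline ur$. From \eqref{rq},
\[
\overline ur_x=|u|^2-\kappa y+\mu y^2,\qquad W=\overline u_xr-\kappa y+\mu y^2,\qquad
\Lo r_x=u_x+\mu r^2\overline u_x .
\]
Apply $\D$ to the equation for $r$, using the rule $\D(fh)=f\D h+h\D f+3(f_xh_x)_x$. This gives
\[
\Lo\D r=\D u+\mu r^2\D\overline u+6\mu\big[(\overline u_xr)_xr_x+y_xr_{xx}\big].
\]
By \eqref{eq}, the first two terms on the right add up to $-6\mu|u|^2\Lo r_x+\gamma\Lo z$. Since $r_{xx}=\Lo r_x-(\kappa-2\mu y)r_x$, the bracket equals $y_x\Lo r_x+W_xr_x$. Hence $\Lo\D r=\Lo(6\mu Wr_x+\gamma z)$, which proves \eqref{gard}.

Next, $\frac d{dt}\mathbf A_\kappa=\int(r\D\overline u+\overline u\D r)$. The terms carrying the factor $6\mu$ combine to
\[
\overline ur_xW-|u|^2\overline u_xr=y_x(\mu y^2-\kappa y),
\]
which has zero average. What remains is $\gamma\int(\overline uz-\ii|u|^2\overline ur)$. The equations \eqref{rq} imply
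\begin{equation}\label{qr}
(qr)_x=(uq-\overline ur)(1-\mu qr).
\end{equation}
It follows that $\tilde q=q/(1-\mu qr)$ satisfies $\tilde q_x=(\kappa q-\overline u-\mu\overline uqr)/(1-\mu qr)$, that is, $-\tilde q_x+(\kappa-2\mu y)\tilde q=\overline u$. Therefore $\int\overline uz=\int\tilde q\,\Lo z$. Inserting the value of $\Lo z$ gives \eqref{dA}.

Finally, use $\D(r^2)=2r\D r+3(r_x^2)_x$, the same formula for $q$, and \eqref{anti}. We obtain
\[
\frac d{dt}\mathbf F_\kappa=\int\big[\kappa(q^2r_x^2-q_x^2r^2)-q_xr_x(qr)_x\big]+\mathbf I_1+\mathbf I_2+\mathbf I_3 .
\]
The integral equals $\int(\kappa r+r_x)(\kappa q-q_x)(qr)_x$, because $\int qr(qr)_x=0$. Now \eqref{rq} and \eqref{qr} give \eqref{dF}.
\end{proof}

The integrals displayed in \eqref{dA} and \eqref{dF} agree to leading order, apart from the factor $\ii\gamma$. This cancellation yields the main estimate.

\begin{lem}\label{key}
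Let $u$ be a smooth solution of \eqref{eq} on $[0,T]$, and let $K\geq\kappa_0$. For $0\leq t\leq T$,
\begin{equation}\label{main}
X(t)^2\lesssim X(0)^2+KM+|\gamma|\int_0^t\big(\chi M+M^{3/2}Y_K^{1/2}\big)X^2\,dt' .
\end{equation}
\end{lem}

\begin{proof}
We claim that, for $\kappa\geq\kappa_0$,
\begin{equation}\label{dJ}
\Big|\frac d{dt}\mathbf J_\kappa\Big|\lesssim|\gamma|\big(\chi M\kappa d^2+M\kappa b^2X^2+M^{3/2}\kappa bdX\big).
\end{equation}
We use \eqref{gn}, \eqref{bd} and \eqref{rb} throughout. The difference of the integrals in \eqref{dA} and \eqref{dF} is $O(b^3\|u\|_3^3)$, and
\[
\kappa^2b^3\|u\|_3^3\lesssim M^{3/2}\kappa bdX .
\]
Next, $\kappa^2|\mathbf I_1|\lesssim\chi M\kappa d^2$. The reflection $u\mapsto\overline u(-x,-t)$ exchanges $r$ and $q$, turns $\mathbf I_2$ into $-\mathbf I_3$, and leaves $b,d,M,X$ unchanged. So only $\mathbf I_2$ remains. By \eqref{anti},
\begin{equation}\label{gb}
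\|g\|_\infty\lesssim b^2+\kappa\|q\|_2^2\lesssim M/\kappa,\qquad
\|g_x\|_2\lesssim b\big(\|q_x\|_2+\kappa\|q\|_2\big)\lesssim bM^{1/2}.
\end{equation}
With $h=gr^2$, equation \eqref{gard} gives
\[
3\mathbf I_2=6\mu\int hr_x\overline u_x+6\mu\int grr_x(\overline ur_x-|u|^2)+\gamma\int grz .
\]
We have $\|h\|_\infty\lesssim Mb^2/\kappa$ and $\|h_x\|_2\lesssim b^3M^{1/2}+Mbd/\kappa\lesssim Mbd/\kappa$. By \eqref{prod},
\[
\kappa^2\Big|\int hr_x\overline u_x\Big|\leq\kappa^2\|hr_x\|_{H^{1/2}}X\lesssim M\kappa b^2X^2+M^{3/2}\kappa bdX .
\]
The other two terms satisfy
\begin{align*}
\kappa^2\Big|\int grr_x(\overline ur_x-|u|^2)\Big|&\lesssim M\kappa bd\,\|u\|_4^2\lesssim M^{3/2}\kappa bdX,\\
\kappa^2\Big|\int grz\Big|&\lesssim Mb\,\|u\|_3^3\lesssim M^2bX\leq M^{3/2}\kappa bdX .
\end{align*}
This proves \eqref{dJ}. By the Cauchy--Schwarz inequality, \eqref{bd} and \eqref{Y}, the sum of its right-hand side over $\kappa\geq K$ is at most a constant times $|\gamma|(\chi M+M^{3/2}Y_K^{1/2})X^2$.

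It remains to compare $\sum\mathbf J_\kappa$ with $X^2$. We have
\[
\mathbf A_\kappa=\sum_\xi\frac{|\hu_\xi|^2}{\kappa+\ii\xi}+\mu\int(\Rs_-\overline u)\,\overline ur^2,
\qquad \mathbf F_\kappa=\frac16\int gr^2 .
\]
Both integrals are $O(Mb^2/\kappa)$. By \eqref{Y},
\[
\sum_{\kappa\geq K}\mathbf J_\kappa=\sum_\xi w_K(\xi)|\hu_\xi|^2+O(M^2),\qquad
w_K(\xi)=\sum_{\kappa\geq K}\frac{\kappa\xi^2}{\kappa^2+\xi^2}.
\]
Here $w_K(\xi)\lesssim\langle\xi\rangle\lesssim w_K(\xi)+K$ and $M^2\lesssim KM$. Integrating \eqref{dJ} in time and summing over $\kappa\geq K$ gives \eqref{main}.
\end{proof}

\begin{thm}\label{gwp}
Let $\alpha,\rho,\delta\in\R$, $\sigma\neq0$, $L>0$ and $s\geq1/2$. For every $\phi_0\in H^s_{per}$, the local solution of \eqref{enls} extends to $\phi\in C(\R;H^s_{per})$. For every $T>0$, the map $\phi_0\mapsto\phi$ is continuous from $H^s_{per}$ to $C([-T,T];H^s_{per})$, and smooth data give smooth solutions. In the variables of \eqref{eq},
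\begin{equation}\label{expb}
\|u(t)\|_{H^{1/2}}^2\leq C(1+M)\|u_0\|_{H^{1/2}}^2\exp\big(C|\gamma|M(1+M)|t|\big).
\end{equation}
\end{thm}

\begin{proof}
For a smooth solution, take $K=\kappa_0$ in \eqref{main} and use $Y_K\lesssim M$. Gronwall's lemma gives \eqref{expb} on the interval of existence. The time in Theorem \ref{lwp} depends on the data only through the $H^{1/2}$-norm, so smooth solutions are global.

Now approximate general data by smooth data in $H^s$. By \eqref{expb}, a given interval $[-T,T]$ is covered by a fixed finite number of local existence intervals, uniformly for data in a bounded set. Applying Theorem \ref{lwp} on each of them gives existence, continuity and \eqref{expb} for \eqref{ren}. The translation which recovers $u$ from $v$ depends continuously on the data, so the same conclusions hold for $u$ and $\phi$.
\end{proof}

The regularity threshold is optimal. The mechanism is the one identified in \cite{Cha}: momentum can be lost in the limit.

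\begin{prop}\label{sharp}
Let $\alpha\neq0$, $s<1/2$ and $6\mu t\notin2\pi\Z$. There are smooth data which converge in $H^s$ to a plane wave, such that the solutions of \eqref{eq} at time $t$ do not converge, even as distributions, to the plane wave solution.
\end{prop}

\begin{proof}
Fix $k\in\Lambda$ and take $u_0=\ee^{\ii kx}+n^{-1/2}\ee^{\ii(k+n)x}$, where $n\to\infty$ through the integers. These data converge to $\ee^{\ii kx}$ in $H^s$, while $M\to1$ and $P\to k+1$. On $[0,t]$, Theorems \ref{lwp} and \ref{gwp} give $\|u\|_{H^1}\lesssim n^{1/2}$. By uniqueness and translation symmetry, $u$ has frequencies in $k+n\Z$. So $w=u-\hu_k\ee^{\ii kx}$ satisfies $\|w\|_\infty\lesssim n^{-1}\|w\|_{H^1}\lesssim n^{-1/2}$, and $|\hu_k|^2\to1$ uniformly on $[0,t]$.

Write $\hu_j$ for $\hu_{\xi_j}$ when $j=1,\dots,4$. The Fourier form of \eqref{eq} is
\begin{equation}\label{four}
\frac{d}{dt}\hu_\xi=\ii\xi^3\hu_\xi+\ii\sum_{\xi_1-\xi_2+\xi_3=\xi}\mathfrak c\;\hu_1\overline{\hu_2}\hu_3,\qquad
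\mathfrak c=\gamma-3\mu(\xi_1+\xi_3).
\end{equation}
Take $\xi=k$. Since $\xi_1+\xi_3=\xi_2+k$, the terms with $\xi_1,\xi_3\neq k$ contribute $O(\|u\|_{H^1}\|w^2\|_2)=O(n^{-1/2})$. Hence
\[
\frac d{dt}\hu_k=\ii\big[k^3+2\gamma M-6\mu(kM+P)+(6\mu k-\gamma)|\hu_k|^2\big]\hu_k+O(n^{-1/2}).
\]
The bracket tends to $k^3+\gamma-6\mu k-6\mu$, whereas the plane wave rotates with frequency $k^3+\gamma-6\mu k$. The two coefficients at time $t$ therefore differ by the factor $\ee^{-6\ii\mu t}$.
\end{proof}

To measure the growth of solutions of \eqref{eq}, define
\[
\mathbf G_s(R,t)=\sup\big\{\|u(t)\|_{H^s}:\ \|u_0\|_{H^s}\leq R\big\}.
\]

\begin{thm}\label{upper}
For $s\geq1/2$ there are $p=p(s)$ and $C_s$ such that, for every $R>0$,
\begin{equation}\label{up}
\mathbf G_s(R,t)\leq C(s,R)(1+|t|)^{p}\exp\big(C_s\,\chi|\gamma|\,R^2(1+R^2)|t|\big).
\end{equation}
In particular, the growth is at most polynomial if \eqref{bal} holds or \eqref{res} fails.
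\end{thm}

\begin{proof}
By density we may take smooth data. Let $T\geq1$.

\emph{Step 1: $s=1/2$.} By \eqref{expb}, only the case $\chi=0$ needs proof. In this step constants depend on $R$. Let $N=\sup_{[0,T]}X^2$, which we may assume to be large. We estimate $\|u\|_4$ by a Strichartz inequality on short time intervals, following the idea of \cite{KTz}.

Choose $\kappa\sim N^{6/5}$, and let $w$ be the projection of $\kappa r$ to the frequencies $|\xi|\leq\kappa$. Then $u-w=r_x-\mu\overline ur^2+(\kappa r-w)$. By \eqref{gn}, \eqref{bd} and \eqref{rb},
\[
\|w\|_2\lesssim1,\qquad \|u-w\|_4\lesssim\kappa^{-1/4}X\lesssim N^{1/5}.
\]
Let $f$ have frequencies in $\Lambda\cap[-\kappa,\kappa]$, with $\|f\|_2=1$. Then $\|f\|_\infty\lesssim\kappa^{1/2}$, $\|\overline fr\|_\infty\lesssim1$ and $\|(\overline fr)_x\|_2\lesssim\kappa^{1/2}$. Split $Wr_x=rr_x\overline u_x+r_x(\overline ur_x-|u|^2)$ and apply \eqref{prod} to the first part. Then \eqref{gard} gives
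\[
\Big|\int\overline f\,\D r\Big|\lesssim X(X+\kappa^{1/2})+\kappa^{1/2}X+\kappa^{-1/2}X\lesssim\kappa .
\]
Thus $\|\D w\|_2\lesssim\kappa^2$. On a time interval $I$ of length $\kappa^{-2}$, Duhamel's formula and \eqref{short} give $\int_I\|w\|_4^4\,dt\lesssim\kappa^{-4/3}$. Summing over such intervals and using H\"older's inequality, we find
\[
\int_0^T\|u\|_4\,dt\lesssim T(\kappa^{1/6}+N^{1/5})\lesssim TN^{1/5}.
\]
By \eqref{main} and the second bound in \eqref{Y}, $N\lesssim K+K^{-1/4}TN^{6/5}$ for all $K\geq\kappa_0$. Take $K$ to be a small fixed multiple of $N$. Then $N\lesssim TN^{19/20}$, so \eqref{up} holds with $p=10$.

\emph{Step 2: $s>1/2$.} Put $m(\xi)=\langle\xi\rangle^{2s}$, $H=\|u\|_{H^s}$ and $\mathcal U=\hu_1\overline{\hu_2}\hu_3\overline{\hu_4}$. All sums are over $\xi_1+\xi_3=\xi_2+\xi_4$. Symmetrizing \eqref{four} gives
\[
\frac d{dt}H^2=\frac12\im\sum\mathfrak c\,\Delta m\;\mathcal U,\qquad
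\Delta m=m(\xi_1)-m(\xi_2)+m(\xi_3)-m(\xi_4).
\]
With $j_1=\xi_2-\xi_1$ and $j_2=\xi_4-\xi_1$, we have
\[
\Delta m=j_1j_2\,\mathfrak h,\qquad
\mathfrak h=\int_0^1\!\!\int_0^1m''(\xi_1+t_1j_1+t_2j_2)\,dt_1dt_2 .
\]
In the same way $\Delta(\xi^3)=3j_1j_2(\xi_1+\xi_3)$. Define
\[
\mathbf C=\frac16\re\sum_{\xi_1+\xi_3\neq0}\frac{\mathfrak c\,\mathfrak h}{\xi_1+\xi_3}\,\mathcal U .
\]
The linear flow multiplies $\mathcal U$ by $\ee^{\ii t\Delta(\xi^3)}$. Therefore
\[
\frac d{dt}(H^2+\mathbf C)=\frac\gamma2\im\sum_{\xi_1+\xi_3=0}\Delta m\;\mathcal U+\mathbf S,
\]
where $\mathbf S$ is the sextic expression obtained by inserting the nonlinearity into $\mathbf C$. The sum on the right is empty if $\chi=0$. Otherwise $\Delta m=2(m(\xi_1)-m(\xi_2))$ on it, so this term is at most $2\chi|\gamma|MH^2$ in modulus.

The nonzero values of $\xi_1+\xi_3$ are bounded away from zero. Hence the symbol of $\mathbf C$ is $O(\max_j\langle\xi_j\rangle^{2s'})$, with $s'=\max(s-1,0)$. The symbol of $\mathbf S$ carries one more derivative. In each sum the two largest frequencies are comparable, so Young's convolution inequality gives
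\[
|\mathbf C|\lesssim\|u\|_{H^{s'}}^2\|\hu\|_{\ell^1}^2,\qquad
|\mathbf S|\lesssim\|u\|_{H^{s'+1/2}}^2\|\hu\|_{\ell^1}^4 .
\]
Let $\beta=\min(1,1/(2s-1))$. By interpolation, $\|u\|_{H^{s'+1/2}}\leq X^\beta H^{1-\beta}$ and $\|\hu\|_{\ell^1}\lesssim X^{1-\beta/4}H^{\beta/4}$. Since $X\leq H$, we get $|\mathbf C|+|\mathbf S|\lesssim(1+X)^5H^{2-\beta}$.

Put $Z=\sup_{[0,T]}(1+X)$ and $E(t)=\sup_{[0,t]}H^2$. For $t\leq T$,
\[
E(t)\leq E(0)+CTZ^5E(t)^{1-\beta/2}+2\chi|\gamma|M\int_0^tE\,dt' .
\]
Young's inequality and Gronwall's lemma give
\[
E(T)\lesssim\big(E(0)+(TZ^5)^{2/\beta}\big)\ee^{4\chi|\gamma|MT}.
\]
Step 1 bounds $Z$, and \eqref{up} follows.
\end{proof}

\begin{remark}[The role of dispersion]
Some dispersion is necessary for Theorem \ref{gwp}. If $\sigma=\rho=0$ and $\alpha\neq0$, the intensity $I=|\phi|^2$ solves $I_t+3\alpha II_x=0$. Every smooth periodic solution of nonconstant modulus then breaks down in finite time.
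\end{remark}

\section{Two-mode travelling waves}\label{S3}
In this section and the next, we assume that \eqref{bal} fails and \eqref{res} holds. Thus $\gamma\neq0$, and $\Lambda$ is $\Z$ or $\Z+\frac12$. Let $k\in\{1,\frac12\}$ be the least positive element of $\Lambda$. We look for solutions of \eqref{eq} of the form
\begin{equation}\label{tw}
u=\ee^{\ii\omega t}V(x-\upsilon t).
\end{equation}
The solitary waves of \cite{ADFKK} have a real envelope, which forces \eqref{bal}. Here $V$ is allowed to be complex.

\begin{lem}\label{waves}
Fix $s\geq0$. For all small $\varepsilon>0$ there is a smooth solution \eqref{tw} such that $V$ has real Fourier coefficients and
\[
V=2\varepsilon\cos kx+O(\varepsilon^3)\ \text{ in }H^{s+3},\qquad
\omega=3\gamma\varepsilon^2+O(\varepsilon^4).
\]
\end{lem}

\begin{proof}
Let $\mathcal H^s\subset H^s$ be the real subspace of functions whose Fourier coefficients are real and supported on the odd multiples of $k$. Write $V=\varepsilon U$ and $U=2\cos kx+\Psi$, where $\Psi\in\mathcal H^{s+3}$ and $\widehat\Psi_{\pm k}=0$. The profile equation is
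\begin{equation}\label{prof}
\omega U+\ii\upsilon U'-\ii U'''-\varepsilon^2|U|^2(6\ii\mu U'+\gamma U)=0 .
\end{equation}
Its left-hand side is a smooth function of $(\varepsilon^2,\omega,\upsilon,\Psi)$ with values in $\mathcal H^s$, and it vanishes at $(0,0,-k^2,0)$. At this point, the derivative in the direction $(\omega_1,\upsilon_1,\Psi_1)$ has Fourier coefficients $\omega_1\mp k\upsilon_1$ at $\pm k$, and $\xi(k^2-\xi^2)\widehat{\Psi}_{1,\xi}$ at the other frequencies. So the derivative is an isomorphism.

The implicit function theorem gives a solution with $(\omega,\upsilon+k^2,\Psi)=O(\varepsilon^2)$. It is smooth, because \eqref{prof} is an ordinary differential equation. The function $(2\cos kx)^3$ has coefficient $3$ at $\pm k$. Adding the coefficients of \eqref{prof} at $k$ and $-k$ therefore gives $2\omega=6\gamma\varepsilon^2+O(\varepsilon^4)$.
\end{proof}

Let $M$ and $P$ be the mass and momentum of $V$, and put
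\[
S=\int V^2\in\R,\qquad \nu=2\gamma M-6\mu P-\omega .
\]
Both $M$ and $S$ equal $2\varepsilon^2+O(\varepsilon^4)$, while $P=O(\varepsilon^4)$. Hence $\nu=\gamma\varepsilon^2+O(\varepsilon^4)$, and for small $\varepsilon$,
\begin{equation}\label{rate}
\lambda:=\sqrt{\gamma^2S^2-\nu^2}=\sqrt3\,|\gamma|\,\varepsilon^2+O(\varepsilon^4)>0 .
\end{equation}

\section{High-frequency instability and growth of Sobolev norms}\label{S4}
When $\Lambda=-\Lambda$, the term $\ii\gamma|u|^2u$ couples each pair of modes $\pm n$ to the pair $\pm k$, with no linear detuning. This resonant term is recorded in \cite{OTT}. At the level of four-wave models, the resulting broadband gain is familiar from fiber amplifiers driven by two pumps \cite{MRC}. We now establish it for the full equation.

The wave \eqref{tw} gives a solution of \eqref{ren} with speed $\upsilon'=\upsilon-6\mu M$. Substitute $v=\ee^{\ii\omega t}(V+\eta)(x-\upsilon't,t)$ into \eqref{ren} and keep the terms linear in $\eta$. We obtain
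\begin{equation}\label{lin}
\eta_t+\eta_{xxx}+B\eta_x=a_1\eta+a_2\overline\eta+12\mu\Big(\re\int\overline V\eta\Big)V',
\end{equation}
with the smooth $2\pi$-periodic coefficients
\[
B=6\mu|V|^2-\upsilon,\qquad a_1=2\ii\gamma|V|^2-6\mu\overline VV'-\ii\omega,\qquad
a_2=\ii\gamma V^2-6\mu VV' .
\]
Note that $\int a_1=\ii\nu$ and $\int a_2=\ii\gamma S$. By \eqref{rate}, the number $\ii\gamma S/(\lambda-\ii\nu)$ has modulus one. Let $h_0$ be a square root of it, so that
\begin{equation}\label{eig}
\lambda h_0=\ii\nu h_0+\ii\gamma S\,\overline{h_0}.
\end{equation}

\begin{lem}\label{wkb}
Let $\eta$ solve \eqref{lin} with $\eta(0)=2h_0\cos nx$, where $n\in\Lambda$. For fixed $t\geq0$, as $n\to+\infty$, we have $|\widehat\eta_n(t)|=\ee^{\lambda t}+O(1/n)$.
\end{lem}

\begin{proof}
Put $B_0=\int B$, $\widetilde B=B-B_0$ and $\Theta=nx+(n^3-B_0n)t$. Consider
\[
\eta^{\rm app}=\ee^{\lambda t}\sum_\pm\ee^{\pm\ii\Theta}\big(h_0\pm n^{-1}f_1(x)+n^{-2}f_2(x)\big).
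\]
On substitution into \eqref{lin}, the terms of order $n^3$ and $n^2$ vanish. Those of order $n$ and of order $1$ vanish if
\[
3f_1'=\ii\widetilde Bh_0,\qquad
3f_2'=3\ii f_1''+\ii\widetilde Bf_1+\lambda h_0-a_1h_0-a_2\overline{h_0}.
\]
The first equation has a periodic solution, since $\int\widetilde B=0$. Then $\widetilde Bf_1$ is a constant multiple of $(f_1^2)'$, so it has mean zero. By \eqref{eig}, the second equation also has a periodic solution.

The integral in \eqref{lin}, evaluated on $\eta^{\rm app}$, is $O(1/n)$ because $V$ is smooth. Thus $\eta^{\rm app}$ satisfies the equation and the initial condition up to errors $O(1/n)$ in $L^2$, uniformly on $[0,t]$. Since $B$ is real, the $L^2$ energy estimate for \eqref{lin} holds with a constant independent of $n$. It gives $\|\eta(t)-\eta^{\rm app}(t)\|_2=O(1/n)$, and the lemma follows.
\end{proof}

\begin{thm}\label{lower}
Suppose that \eqref{bal} fails and \eqref{res} holds, and let $s>1/2$. There are $c,R_0>0$ such that
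\begin{equation}\label{low}
\mathbf G_s(R,t)\geq cR\,\ee^{cR^2|t|}\qquad\text{for all }t\in\R,\ 0<R\leq R_0 .
\end{equation}
Consequently, for $s>1/2$, any $R>0$ and any coefficients with $\sigma\neq0$, the function $\mathbf G_s(R,\cdot)$ grows exponentially if \eqref{bal} fails and \eqref{res} holds, and is polynomially bounded otherwise.
\end{thm}

\begin{proof}
Fix $t\geq0$, and let $v^n$ solve \eqref{ren} with the smooth data
\[
v_0^n=V+2\varepsilon n^{-s}h_0\cos nx,\qquad n\in\Lambda .
\]
For large $n$ we have $\|v_0^n\|_{H^s}\leq C_1\varepsilon$, with $C_1$ independent of $\varepsilon$ and $n$. Also $\|v_0^n-V\|_{H^{1/2}}=O(n^{1/2-s})$, which tends to zero.

By Theorems \ref{lwp} and \ref{gwp}, the time-$t$ map of \eqref{ren} is differentiable at $V$ in $H^{1/2}$. It is also differentiable in $H^4$, so its derivative in a smooth direction is given by the classical solution of \eqref{lin}. With $\eta$ as in Lemma \ref{wkb}, it follows that
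\[
v^n(x,t)=\ee^{\ii\omega t}\big(V+\varepsilon n^{-s}\eta\big)(x-\upsilon't,t)+o(n^{1/2-s})\quad\text{in }H^{1/2}.
\]
The $n$-th Fourier coefficient of the remainder is $o(n^{-s})$. The same is true of $V$, which is smooth. Lemma \ref{wkb} now gives
\[
\liminf_{n\to\infty}\|v^n(t)\|_{H^s}\geq\lim_{n\to\infty}n^s|\widehat{v^n}_n(t)|=\varepsilon\,\ee^{\lambda t}.
\]
Translation does not change the norm. Taking $\varepsilon=R/C_1$ and using \eqref{rate} proves \eqref{low}. The last assertion follows from Theorem \ref{upper}, because $\mathbf G_s$ is nondecreasing in $R$.
\end{proof}

For small $R$, the exponential rates in \eqref{up} and \eqref{low} are both of order $R^2$. Moreover, \eqref{low} shows that smooth data of $H^s$-norm at most $R$ can reach any prescribed size $R_1>R$ by time $CR^{-2}\log(CR_1/R)$.

\section{Discussion and conclusions}\label{S5}
The two possibilities raised in \cite{ADFKK} have different outcomes. Collapse is ruled out for every choice of coefficients with $\sigma\neq0$, down to $H^{1/2}$, which is the optimal Sobolev space when $\alpha\neq0$. Instability does occur. At resonant periods, and in particular at the zero-dispersion point, any violation of the balance condition produces exponential growth from arbitrarily small data. In that case no conserved quantity which is bounded on balls of $H^s$, $s>1/2$, can control the $H^s$-norm.

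Some questions remain open. Theorem \ref{lower} concerns the supremum over a ball, and the data depend on $t$. We have not shown that a single orbit is unbounded, and we have not proved the lower bound at $s=1/2$. The polynomial exponents in Theorem \ref{upper} are unlikely to be optimal, and we do not know whether any growth occurs in the nonresonant case.

\appendix
\section{The local theory}\label{App}
We prove Theorem \ref{lwp} by Bourgain's method \cite{Bou}. The resonant case causes no loss, because the symbol of the derivative term vanishes when $\xi_1+\xi_3=0$.

For dyadic $N,A\geq1$, let $v_N$ be the projection of $v$ to $N\leq\langle\xi\rangle<2N$. Let $Q_A$ be the projection to $A\leq\langle\tau-\xi^3\rangle<2A$, where $\tau$ is the time frequency. Set
\[
\begin{gathered}
\|v\|_{a,p}=\big\|A^a\|Q_Av\|_{L^2_{t,x}}\big\|_{\ell^p_A},\\
\|v\|_{\mathcal X^s}^2=\sum_NN^{2s}\|v_N\|_{1/2,1}^2,\qquad
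\|f\|_{\mathcal Y^s}^2=\sum_NN^{2s}\|f_N\|_{-1/2,1}^2 .
\end{gathered}
\]
Thus $\|v\|_{a,p}$ is the norm of $\ee^{t\partial_x^3}v$ in the Besov space $B^a_{2,p}(\R;L^2)$. Fix $\psi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$, and put $\psi_T(t)=\psi(t/T)$ for $T\leq1$. Standard properties of these Besov spaces give $\mathcal X^s\subset C(\R;H^s)$ and
\begin{gather}
\Big\|\psi(t)\Big(\ee^{-t\partial_x^3}v_0+\int_0^t\ee^{-(t-t')\partial_x^3}f(t')\,dt'\Big)\Big\|_{\mathcal X^s}\lesssim\|v_0\|_{H^s}+\|f\|_{\mathcal Y^s},\label{duh}\\
\|\psi_Tv\|_{1/2,1}\lesssim\|v\|_{1/2,1},\qquad
\|\psi_Tv\|_{a,2}\lesssim T^{1/2-a}\|v\|_{1/2,1}\quad(0\leq a<\tfrac12).\label{cut}
\end{gather}

Bourgain's $L^4$ estimate holds on $\Lambda$, together with a consequence of it:
\begin{equation}\label{str}
\|v\|_{L^4_{t,x}}\lesssim\|v\|_{1/3,2},\qquad \|v\|_{L^6_tL^3_x}\lesssim\|v\|_{2/5,2}.
\end{equation}
By Schur's test, the first follows from the bound
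\[
\|Q_Av\,Q_{A'}v\|_{L^2_{t,x}}\lesssim A^{1/2}(A')^{1/6}\|Q_Av\|_{L^2_{t,x}}\|Q_{A'}v\|_{L^2_{t,x}},\qquad A\leq A'.
\]
For output frequencies $|\zeta|\leq(A')^{1/3}$, this bound follows from Bernstein's inequality and $\|Q_Av\|_{L^\infty_tL^2_x}\lesssim A^{1/2}\|Q_Av\|_{L^2_{t,x}}$. For $|\zeta|>(A')^{1/3}$, use
\[
\xi^3+(\zeta-\xi)^3=\zeta^3/4+3\zeta(\xi-\zeta/2)^2 .
\]
At most $O((A')^{1/3})$ values of $\xi\in\Lambda$ place this quantity in a given interval of length $O(A')$, so the Cauchy--Schwarz inequality gives the bound.

Interpolating between $L^4_{t,x}$ and $L^\infty_tL^2_x$ gives $\|Q_Av\|_{L^6_tL^3_x}\lesssim A^{7/18}\|Q_Av\|_{L^2_{t,x}}$. This proves the second estimate in \eqref{str}, since $7/18<2/5$. From \eqref{cut} and \eqref{str} we also obtain
\begin{equation}\label{short}
\|\ee^{-t\partial_x^3}f\|_{L^4([0,T]\times(0,2\pi))}\lesssim T^{1/6}\|f\|_2,\qquad T\leq1 .
\end{equation}

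Equation \eqref{ren} reads $\D v=-6\ii\mu P(v)v+\mathcal T(v,v,v)$. Here $\mathcal T$ is the trilinear operator obtained from the sum in \eqref{four} by replacing $\mathfrak c$ with
\[
\gamma-3\mu(\xi_1+\xi_3)\mathbf 1_{\xi_2\notin\{\xi_1,\xi_3\}}+6\mu\xi_1\mathbf 1_{\xi_1=\xi_2=\xi_3}.
\]
Let $v^1,\dots,v^4$ have dyadic frequencies $N_1,\dots,N_4$, and let $N_1^*\geq\dots\geq N_4^*$ be these numbers in decreasing order. We may assume $N_1^*\sim N_2^*$. We claim that
\begin{equation}\label{quad}
\Big|\iint\mathcal T(v^1,v^2,v^3)\overline{v^4}\Big|\lesssim
\vartheta\,(N_3^*N_4^*)^{1/2}\sum_{j}\|v^j\|_{1/2,\infty}\prod_{i\neq j}\|v^i\|_{2/5,2},
\end{equation}
where $\vartheta=1$ if $N_4^*\geq N_1^*/100$, and $\vartheta=(N_3^*)^{-1/3}$ otherwise. The norms depend only on the moduli of the Fourier transforms, so we may take these to be nonnegative and replace the symbol by an upper bound.

In the first case the symbol is $O(N_1^*)$, and we place all four factors in $L^4_{t,x}$. The same argument handles the constant $\gamma$ in the second case. The diagonal term does not occur in the second case.

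This leaves the terms with $\xi_2\notin\{\xi_1,\xi_3\}$ and $\xi_1+\xi_3\neq0$. For these, each factor of
\[
|\xi_1^3-\xi_2^3+\xi_3^3-\xi_4^3|=3|\xi_1-\xi_2|\,|\xi_3-\xi_2|\,|\xi_1+\xi_3|
\]
is bounded away from zero. The three factors are the moduli of the sums of the smallest of $\xi_1,-\xi_2,\xi_3,-\xi_4$ with each of the other three. Two of them are therefore comparable to $N_1^*$. Hence some $v^j$ has modulation $\langle\tau-\xi^3\rangle\gtrsim(N_1^*)^2$. The $L^2_{t,x}$-norm of that part is $O(\|v^j\|_{1/2,\infty}/N_1^*)$, which compensates for the symbol.

Place the other three factors in $L^6_tL^3_x$. To apply H\"older's inequality, the sum of the reciprocal spatial exponents must be lowered from $3/2$ to $1$, which we do by Bernstein's inequality. If $v^j$ has the lowest frequency, put it in $L^\infty_x$, at the cost $(N_4^*)^{1/2}$. Otherwise put the factor of lowest frequency in $L^\infty_x$, at the cost $(N_4^*)^{1/3}$, and gain the remaining $1/6$ from the second lowest, at the cost $(N_3^*)^{1/6}$. This proves \eqref{quad}.

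For $s\geq1/2$ we have
\[
N_4^s(N_3^*N_4^*)^{1/2}\lesssim(N_1N_2N_3)^{1/2}\max_{i\leq3}N_i^{s-1/2}.
\]
Sum \eqref{quad} over the two highest frequencies by the Cauchy--Schwarz inequality, and over the two lowest by means of $\vartheta$. Duality and \eqref{cut} give
\[
\|\mathcal T(\psi_Tv^1,\psi_Tv^2,\psi_Tv^3)\|_{\mathcal Y^s}\lesssim
T^{1/10}\sum_{j=1}^3\|v^j\|_{\mathcal X^s}\prod_{i\neq j}\|v^i\|_{\mathcal X^{1/2}}.
\]
The trilinear form associated with $P(v)v$ obeys the same bound, because $P$ is a bounded quadratic form on $H^{1/2}$ and $L^2_tH^s\subset\mathcal Y^s$.

By \eqref{duh}, for $T=T(s,R)$ small, the truncated Duhamel map is a contraction on a ball of radius $O(R)$ in $\mathcal X^{1/2}$. Its iterates are bounded in $\mathcal X^s$ by $C\|v_0\|_{H^s}$. On this set it is also a contraction for the equivalent norm $\|\cdot\|_{\mathcal X^s}+C'\|\cdot\|_{\mathcal X^{1/2}}$, with $C'$ large depending on $\|v_0\|_{H^s}$. This gives existence and the stated bound, and the same estimate on short intervals gives uniqueness. The map is polynomial, so the implicit function theorem gives $C^1$ dependence on the data. Finally, since the $H^{1/2}$-norm stays bounded on $[-T,T]$, repeating the argument for each larger $s$ shows that smoothness persists. \qed

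\end{document}
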